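\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{counterex}[theorem]{Counterexample}

\begin{document}
\title{Small Cores in Negatively Curved Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a hyperbolic network, some small ball meets the shortest paths between a constant fraction of all pairs of vertices.
We study how small this ball can be and how quickly it can be found.
Consider a weighted graph with four-point hyperbolicity $\delta$, with $\tau$-thin triangles, and with largest edge weight $W$.
We prove that a ball of radius $\min\{\frac92\delta,\frac52\tau\}+W$ intercepts half of the pairs.
We also prove that a ball of radius $2\tau+W$ intercepts $5/12$ of the pairs, and that the coefficient $2$ cannot be lowered for any positive fraction.
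Finally, a constant number of shortest path searches find, with probability $0.99$, a ball of radius $6\delta+W$ that intercepts half of the pairs.

These results improve the fraction, the radius, and the running time in a theorem of Yancey.
They also lower the coefficient in the bound $3\tau+\frac12$ of Chepoi, Dragan, and Vax\`es for unweighted graphs.
\end{abstract}

\maketitle

AMS Classification: 05C12, 05C85, 51K99

\section{Motivation}

When a network routes its traffic along shortest paths, much of that traffic may pass through one small region.
Narayan and Saniee \cite{NS} observed this in real networks, and Jonckheere, Lou, Bonahon, and Baryshnikov \cite{JLBB} conjectured that negative curvature forces it.
For Gromov hyperbolic graphs the conjecture was proved by Chepoi, Dragan, and Vax\`es \cite{CDV}, and Yancey \cite{Y} gave a version that allows edge weights.
Anyone who wants to monitor or reinforce the congested region needs to know its size and its location.
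How small is it, and can it be located without computing all distances in the network?

Throughout, $G=(V,E)$ is a connected graph whose edges have nonnegative weights, which represent length.
The largest weight is $W$, and $d$ is the shortest path distance.
In an unweighted graph every weight is $1$.
Graphs are finite unless we say otherwise.

\subsection{Congestion}

Let $B_r(m)=\{v\in V: d(m,v)\le r\}$.
A ball \emph{intercepts} a pair of vertices if it meets every shortest path between them.
The traffic runs between the vertices of a finite set $X\subseteq V$.
Our upper bounds hold for every choice of $X$; the standard choice is $X=V$.

\begin{definition}[\cite{CDV,Y}]
The ball $B_r(m)$ is an \emph{$(\alpha,r)$-core}, with \emph{center} $m$, if it intercepts at least $\alpha\binom{|X|}{2}$ pairs of distinct vertices of $X$.
\end{definition}

We use two standard measures of hyperbolicity, both based on the Gromov product
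$$(x,y)_r=\tfrac12\big(d(r,x)+d(r,y)-d(x,y)\big).$$
The \emph{four-point hyperbolicity} $\delta$ is the least number such that all vertices $x,y,z,r$ satisfy
\begin{equation}\label{hyp}
(x,z)_r\ge\min\{(x,y)_r,(y,z)_r\}-\delta .
\end{equation}
Equivalently, $d(x,z)+d(y,r)\le\max\{d(x,y)+d(z,r),\,d(y,z)+d(x,r)\}+2\delta$.

For the second measure, regard each edge as a segment whose length is its weight.
The \emph{thinness} $\tau$ is the least number with the following property: for all vertices $a,b,c$, all shortest paths from $a$ to $b$ and from $a$ to $c$, and all $0\le t\le (b,c)_a$, the two points of these paths at distance $t$ from $a$ are within distance $\tau$ of each other.\footnote{In an unweighted graph, testing only integer $t$ lowers $\tau$ by at most $1$.}

\begin{theorem}[Chepoi, Dragan, and Vax\`es \cite{CDV}; see also \cite{CV}]\label{cdv}
Every unweighted graph has a $(\frac12,3\tau+\frac12)$-core.
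\end{theorem}

Theorem 1 of the arXiv version of \cite{CDV} also states the radius $4\delta$, and it is quoted in that form in \cite{Y}.
That statement needs at least an additive correction, since a large complete graph has $\delta=0$.
We have not been able to recover its coefficient either.
The bounds given in \cite{CDV} are $3\delta+\frac12$ inside the injective hull and $2\delta$ for the return to $G$, and these add up to $5\delta+\frac12$.
We do not use the radius $4\delta$, and we do not claim to improve it.

\begin{theorem}[Yancey \cite{Y}]\label{yancey}
Let $W_{/2}=\lfloor W/2\rfloor$ if the weights are integers, and $W_{/2}=W/2$ otherwise.
For $0<\alpha<\frac12$, every weighted graph has an $(\alpha,r(\alpha))$-core, where
$$r(\alpha)=2\delta+\tfrac32W+\frac{1-\alpha}{1-2\alpha}\,(4\delta+2W_{/2}).$$
Its center can be found by one shortest path search from each vertex.
\end{theorem}

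The radius $r(\alpha)$ is always at least $6\delta+\frac32W$, and for $\delta>0$ it tends to infinity as $\alpha\to\frac12$.
Our main theorem reaches $\alpha=\frac12$ with a radius below every value of $r(\alpha)$.

\begin{theorem}\label{main}
Every weighted graph has
\begin{enumerate}
\item a $\big(\frac12,\ \min\{\frac92\delta,\frac52\tau\}+W\big)$-core,
\item a $\big(\frac5{12},\ 2\tau+W\big)$-core, and
\item a $\big(\frac14,\ 4\delta+W\big)$-core.
\end{enumerate}
\end{theorem}

Long paths show that no fraction above $\frac12$ is possible.
As noted in \cite{Y}, large complete graphs show that the term $W$ cannot be reduced in a bound that uses $\delta$.
The coefficient in part (2) is also the best possible.

\begin{theorem}\label{sharp}
For all $\alpha>0$, $0\le c<2$, and $C\ge 0$, some unweighted graph has no $(\alpha,c\tau+C)$-core for $X=V$.
\end{theorem}

Thus the optimal coefficient of $\tau$ is exactly $2$ for every $0<\alpha\le\frac5{12}$.
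For $\frac5{12}<\alpha\le\frac12$ we show only that it lies between $2$ and $\frac52$.
We do not determine the optimal coefficient of $\delta$.
Our proof of Theorem \ref{main} also applies to infinite graphs, and there the coefficient of $\delta$ cannot be less than $2+\sqrt2$ (Counterexample \ref{ptolemy}).

\subsection{Finding the Center}

A \emph{search} is a single-source shortest path computation together with $O(|V|)$ further operations.
It takes $O(|E|+|V|\log|V|)$ time, or $O(|E|)$ time in an unweighted graph.
Theorem \ref{yancey} uses $|V|$ searches.
With randomization, a constant number suffices.

\begin{theorem}\label{fast}
Let $k\ge1$ be an integer and let $0<\alpha<\frac12$.
Without knowing $\delta$ or $\tau$, one can find the center of
\begin{enumerate}
\item a $(\frac12,6\delta+W)$-core with $2k+1$ searches, with probability at least $1-2(3/4)^k$;
\item a $(\frac12,(k+6)\delta+W)$-core with $k\lceil |X|^{1/k}\rceil+1$ searches, deterministically;
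\item an $(\alpha,\min\{\frac92\delta,\frac52\tau\}+W)$-core with $O((1-2\alpha)^{-2}\log|V|)$ searches, with probability at least $1-1/|V|$.
\end{enumerate}
\end{theorem}

\subsection{Structure and Definitions}

Section \ref{cores sec} proves Theorem \ref{main}, and Section \ref{alg sec} proves Theorem \ref{fast}.
Section \ref{lower sec} constructs the graphs without small cores.

Let $n=|X|$ and $t_+=\max\{t,0\}$.
We write $P_{a,b}$ for an arbitrary shortest path from $a$ to $b$.
To treat both measures of hyperbolicity together, we set
$$\omega=\min\{\delta,\tau/2\}.$$

\section{Cores in Weighted Graphs}\label{cores sec}

The proof of Theorem \ref{cdv} takes a median of $X$ in the injective hull of $G$ and moves to a nearest vertex.
The proof of Theorem \ref{yancey} takes a median in $G$ itself.
We keep the median in the hull, which appears below as a function $f$, but we mainly use its linear programming dual.
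The dual arranges $X$ into pairs so that the median lies between the two members of each pair.
This duality goes back to Gerstel and Zaks \cite{GZ} for trees.
See \cite{BCCV} for a fractional version, and \cite{CV} for an approximate version in hyperbolic graphs.
Our new step is to let each pair propose a center, and then to compare the proposals three at a time.

\subsection{Two Forms of Discrete Hyperbolicity}

The estimates in this subsection are standard.
We include proofs in order to keep track of $W$.
Expanding the products shows that all vertices $a,m,x,y$ satisfy
\begin{equation}\label{base}
(x,y)_m=(x,y)_a-d(a,m)+(a,x)_m+(a,y)_m ,
\end{equation}
and that for $m\in P_{a,b}$ we have
\begin{equation}\label{diff}
(a,x)_m-(b,x)_m=d(a,m)-(b,x)_a .
\end{equation}

\begin{lemma}\label{omega}
We have $\delta\le\tau$, and so $\delta\le2\omega$.
If $m\in P_{a,b}$ and $x$ are vertices, then $\min\{(a,x)_m,(b,x)_m\}\le\omega$.
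Consequently,
\begin{equation}\label{offset}
(a,x)_m\le\omega+\big(d(a,m)-(b,x)_a\big)_+ .
\end{equation}
\end{lemma}
\begin{proof}
Let $t=\min\{(x,y)_r,(y,z)_r\}$.
Passing through the points at distance $t$ from $r$ on $P_{r,x}$, $P_{r,y}$, and $P_{r,z}$ gives $d(x,z)\le d(r,x)+d(r,z)-2t+2\tau$.
Hence $(x,z)_r\ge t-\tau$, which shows that $\delta\le\tau$.

Now let $m\in P_{a,b}$.
Since $(a,b)_m=0$, the minimum in the statement is at most $\delta$ by (\ref{hyp}).
To bound it by $\tau/2$, note that $(b,x)_a+(a,x)_b=d(a,b)$, so by symmetry we may assume $d(a,m)\le(b,x)_a$.
Then $m$ is within $\tau$ of the point of $P_{a,x}$ at distance $d(a,m)$ from $a$.
Therefore $d(m,x)\le\tau+d(a,x)-d(a,m)$, that is, $(a,x)_m\le\tau/2$.
Finally, (\ref{offset}) follows from (\ref{diff}).
\end{proof}

With $\delta$ in place of $\omega$, the next statement is Lemma 2.1 of \cite{Y}.

\begin{lemma}\label{near}
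Every shortest path from $x$ to $y$ has a vertex within distance $(x,y)_m+2\omega+W/2$ of the vertex $m$.
\end{lemma}
\begin{proof}
Choose a vertex $p$ on the path with $|d(x,p)-(y,m)_x|\le W/2$.
The products $(x,m)_p$ and $(y,m)_p$ differ by at most $W/2$ by (\ref{diff}), and the smaller is at most $\omega$.
Their sum equals $d(p,m)-(x,y)_m$.
\end{proof}

\begin{lemma}\label{axis}
Let $t\le d(a,b)$, and let $m$ be a vertex of $P_{a,b}$ that minimizes $|d(a,m)-t|$.
Define
$$F_t(x,y)=(x,y)_a-t+\big(t-(b,x)_a\big)_++\big(t-(b,y)_a\big)_+ .$$
Then $(x,y)_m\le F_t(x,y)+2\omega+W/2$ for all vertices $x,y$.
\end{lemma}
\begin{proof}
Let $t'=d(a,m)$.
By (\ref{base}) and (\ref{offset}) we have $(x,y)_m\le F_{t'}(x,y)+2\omega$.
If $t\ge0$, then $|t-t'|\le W/2$, and the slope of $F_t$ in $t$ always lies in $[-1,1]$.
If $t<0$, then $t'=0$ and $F_0\le F_t$.
\end{proof}

It is convenient to count ordered pairs, including the pairs $(x,x)$.

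\begin{lemma}\label{ordered}
If $B_r(m)$ intercepts at least $\alpha n^2$ elements of $X\times X$, then it is an $(\alpha,r)$-core.
\end{lemma}
\begin{proof}
The ball intercepts exactly $j=|B_r(m)\cap X|$ pairs $(x,x)$.
If $j\le\alpha n$, then at least $\alpha n(n-1)$ intercepted pairs remain.
Otherwise, the $j(n-1)\ge\alpha n(n-1)$ pairs $(x,y)$ with $x\in B_r(m)$ and $y\ne x$ are all intercepted.
\end{proof}

\subsection{Pairing the Vertices}

\begin{lemma}\label{pairing}
There are a function $f:X\to\mathbb R_{\ge0}$ and a permutation $\sigma$ of $X$ such that $f(x)+f(y)\ge d(x,y)$ for all $x,y\in X$, with equality when $y=\sigma(x)$.
\end{lemma}
\begin{proof}
Let $\sigma$ maximize $\sum_x d(x,\sigma(x))$.
By duality for the assignment problem, there are functions $p,q$ with $p(x)+q(y)\ge d(x,y)$ for all $x,y$ and $\sum_x(p(x)+q(x))=\sum_xd(x,\sigma(x))$.
Because $d$ is symmetric, $f=(p+q)/2$ satisfies the required inequalities, and the case $x=y$ gives $f\ge0$.
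The inequalities for the pairs $(x,\sigma(x))$ sum to an equality, so each one is an equality.
\end{proof}

We call the $n$ pairs $(x,\sigma(x))$ \emph{axes}.
Each vertex of $X$ occurs exactly twice as an end of an axis.
For an axis $A$ with ends $a,a'$, fix a path $P_{a,a'}$ and a vertex $m_A$ on it that minimizes $|d(a,m_A)-f(a)|$.
This minimum is at most $W/2$.
Since $f(a)+f(a')=d(a,a')$, the two ends play symmetric roles.

For $u,v\in X$ define
$$g(uv)=\tfrac12\big(f(u)+f(v)-d(u,v)\big)\ge0,\qquad g(u,A)=\min\{g(ua),g(ua')\}.$$
One should think of $g(uv)$ as the Gromov product of $u$ and $v$ at the median.
We have $g(aa')=0$ and
\begin{equation}\label{gauge}
(u,v)_a-f(a)=g(uv)-g(ua)-g(va),\qquad f(a)-(a',u)_a=g(ua)-g(ua').
\end{equation}
So Lemma \ref{axis} with $t=f(a)$ becomes
\begin{equation}\label{excess}
(u,v)_{m_A}\le 2\omega+W/2+g(uv)-g(u,A)-g(v,A).
\end{equation}
The four-point condition for $u,v,a,a'$ becomes
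\begin{equation}\label{quad}
g(uv)\ge\min\{g(ua)+g(va'),\ g(ua')+g(va)\}-\delta .
\end{equation}
In particular, if $u,u'$ are the ends of an axis, then
\begin{equation}\label{block}
\min\{g(ua)+g(u'a'),\ g(ua')+g(u'a)\}\le\delta,\qquad\text{and so}\qquad g(u,A)\le\delta .
\end{equation}

\subsection{Congestion}

Fix three axes $A,Y,Z$.
We treat their ends as six different points, even if some of the vertices or axes coincide.
A \emph{link} is a pair of these points taken from two different axes.
The twelve links form the edges of an octahedron.
Each link will be tested against the center proposed by the third axis.
If most links pass in every octahedron, then some center serves most pairs.

We begin with the radius $2\tau+W$.
The idea is to move from an axis to a link by replacing one end at a time, at a cost of $\tau$ for each replacement.

\begin{proposition}\label{five}
At least five links are intercepted by the ball of radius $2\tau+W$ around the center of their third axis.
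\end{proposition}
\begin{proof}
Consider a link $uv$ whose third axis is $A$, and name the ends of $A$ so that $g(ua)\le g(ua')$.
Let $p$ be the point of $P_{a,a'}$ at distance $f(a)$ from $a$.
By (\ref{gauge}) we have $f(a)\le(a',u)_a$.
So $p$ is within $\tau$ of the point $p'$ of $P_{a,u}$ at distance $f(a)$ from $a$.

Suppose that $g(uv)\le g(ua)+g(va)$.
Then $(u,v)_a\le f(a)$ by (\ref{gauge}), and so $d(u,p')\le(a,v)_u$.
Hence every shortest path from $u$ to $v$ has a point within $\tau$ of $p'$.
That point is within $W/2$ of a vertex of the path, and $p$ is within $W/2$ of $m_A$.
Thus $uv$ is intercepted.

It follows that each link that is not intercepted lies in a face of the octahedron in which it has the strictly largest value of $g$.
Assign such a face to it.
Different links receive different faces.
Among these links take one with the largest value of $g$.
Neither of its two faces can be assigned to another link.
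There are eight faces, so at most seven links are not intercepted.
\end{proof}

To obtain a sixth link we enlarge the radius.
Set
$$K=2\omega+\delta/2+W/2 .$$
Call a link $uv$ \emph{bad} if $(u,v)_m>K$, where $m$ is the center of its third axis.
Otherwise call it \emph{good}.

\begin{lemma}\label{bad}
Let $uv$ be a bad link whose third axis $A$ has ends $a,a'$.
\begin{enumerate}
\item[(B1)] $g(uv)>\delta/2+g(u,A)+g(v,A)$.
\item[(B2)] If $g(va)\le g(va')$, then $g(uv)>g(ua)+g(va)-\delta/2$.
\item[(B3)] It is impossible that both $g(ua)-g(ua')>\delta$ and $g(va')-g(va)>\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (B1) follows from (\ref{excess}).

For (B2), write $m=m_A$ and $s=d(a,m)-f(a)$, so that $|s|\le W/2$.
By (\ref{offset}) and (\ref{gauge}) we have $(a,v)_m\le\omega+s_+$.
Since $\delta\le2\omega$, this gives $(u,v)_m>K\ge(a,v)_m+\delta$.
Then (\ref{hyp}) forces
\begin{equation}\label{forced}
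(a,u)_m\le(a,v)_m+\delta .
\end{equation}
By (\ref{base}) and (\ref{gauge}),
\begin{align*}
K<(u,v)_m&=g(uv)-g(ua)-g(va)-s+(a,u)_m+(a,v)_m\\
&\le g(uv)-g(ua)-g(va)+2\omega+\delta+|s|,
\end{align*}
which proves (B2).

If both inequalities in (B3) hold, then we have (\ref{forced}) and, symmetrically, $(a',v)_m\le(a',u)_m+\delta$.
Adding these and using (\ref{diff}) and (\ref{gauge}) gives $g(ua)-g(ua')+g(va')-g(va)\le2\delta$, a contradiction.
\end{proof}

\begin{proposition}\label{six}
At most six links are bad.
\end{proposition}
\begin{proof}
The \emph{degree} of a point is the number of bad links that contain it.
By (B1), a link that minimizes $g$ among the four links at a point is good.
So every degree is at most $3$.

We first examine an arbitrary point $z$ of degree $3$.
Name the axes $A=\{a,a'\}$, $Y=\{y,y'\}$, $Z=\{z,z'\}$ so that the bad links at $z$ are $zy$, $zy'$, $za$, and so that $g(zy)\le g(zy')$.
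Call $za$ the \emph{lone link} of $z$.
By (B1),
\begin{align}
g(za)&>\delta/2+g(zy)+g(a,Y),\label{lone}\\
g(zv)&>\delta/2+g(z,A)+g(v,A)\qquad\text{for }v\in Y.\label{double}
\end{align}
These imply that $g(z,A)=g(za')$ and that
\begin{equation}\label{long}
g(za)>\delta+g(za')+g(a,Y).
\end{equation}
We draw four conclusions.

(a) \emph{The link $z'a$ is good.}
Otherwise $g(z'a)>\delta/2+g(a,Y)$ by (B1).
Choose $v\in Y$ with $g(av)=g(a,Y)$.
By (\ref{long}) and (\ref{double}), both $g(az)+g(vz')$ and $g(az')+g(vz)$ exceed $\delta+g(av)$.
This contradicts (\ref{quad}) for $av$ and the axis $Z$.

(b) \emph{The link $ya'$ is good.}
If $g(ya)\le g(ya')$, then (B2) for $zy$ gives $g(zy)>g(za)-\delta/2$, contrary to (\ref{lone}).
So $g(y,A)=g(ya')$.
Now (\ref{double}) and (\ref{block}) give $g(ya')<g(zy)-\delta/2\le\delta/2$, and $ya'$ is good by (B1).

(c) \emph{At most one of $y'a$ and $y'a'$ is bad.}
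Otherwise $g(y',A)>\delta/2$ by (B1).
By (\ref{double}), both $g(zy)+g(a'y')$ and $g(zy')+g(a'y)$ then exceed $\delta+g(za')$.
This contradicts (\ref{quad}) for $za'$ and the axis $Y$.

(d) \emph{We have $g(ya)<g(za)$.}
Because $g(zy)\le g(zy')$, we may apply (B2) to the link $az$ and the end $y$ of its third axis.
Together with (\ref{double}), this gives $g(za)>g(ya)+g(zy)-\delta/2>g(ya)$.

Now suppose that at least seven links are bad.
Then some point has degree $3$.
Choose such a point $z$ whose lone link has the least value of $g$, and use the names above.
At most one of $ya$ and $yz'$ is bad, since otherwise $y$ would have degree $3$ and, by (d), a lone link of smaller value.
The twelve links are now accounted for as follows:
\begin{itemize}
\item $zy$, $zy'$, $za$ are bad, while $za'$, $z'a$, $ya'$ are good;
\item at most one of $ya$, $yz'$ is bad, and at most one of $y'a$, $y'a'$ is bad;
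\item the remaining links are $y'z'$ and $z'a'$.
\end{itemize}
To reach seven, $y'z'$ must be bad, and so must one link from each pair in the second item.
By (\ref{block}) and (B1), the four links between $Y$ and $Z$ are not all bad.
So $yz'$ is good and $ya$ is bad.

The point $y'$ has degree $3$, and its lone link is $y'a$ or $y'a'$.
In the first case, (a) applied to $y'$ says that $ya$ is good, a contradiction.
In the second case, (\ref{long}) applied to $y'$ gives $g(y'a')-g(y'a)>\delta$.
Since also $g(za)-g(za')>\delta$, the link $zy'$ contradicts (B3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose three axes independently and uniformly, and then choose one of the twelve links uniformly.
The ends of this link are independent uniform elements of $X$, and they are independent of the third axis.
By Proposition \ref{six}, some axis $A$ therefore satisfies
\begin{equation}\label{half}
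\big|\{(u,v)\in X\times X:(u,v)_{m_A}\le K\}\big|\ge n^2/2 .
\end{equation}
By Lemma \ref{near}, these pairs are intercepted by the ball around $m_A$ of radius
$$K+2\omega+W/2=4\omega+\delta/2+W\le\min\{\tfrac92\delta,\tfrac52\tau\}+W .$$
Lemma \ref{ordered} now gives part (1).
The same averaging applied to Proposition \ref{five} gives part (2).

For part (3), choose at each of the six points a link that minimizes $g$.
At least three different links are chosen.
By (\ref{excess}), each has Gromov product at most $2\omega+W/2$ at the center of its third axis.
Averaging as before gives a $(\frac14,4\omega+W)$-core.
\end{proof}

\section{Algorithms that Find a Core}\label{alg sec}

\subsection{Historical Review}

The center in Theorem \ref{cdv} is found in $O(|V|^2|E|)$ time \cite{CDV,CV}, and Yancey's method computes all distances.
In contrast, a few searches approximate the diameter and the radius of a hyperbolic graph \cite{CDEHV}.
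Those quantities depend only on extreme vertices, whereas a core depends on where the majority of $X$ lies.
Random sampling is a standard way to estimate such statistics (e.g., \cite{EW}), and we use it in the standard way for part (3) of Theorem \ref{fast}.
Estimates of this kind lose a little in $\alpha$.
To reach exactly $\frac12$ we use the fact that any two majorities intersect.

\subsection{Following the Majority}

Fix any root $r\in V$.
Call $H\subseteq X$ \emph{heavy} if $|H|>n/2$.
For $a\in X$ define
$$h(a)=\max_{H\text{ heavy}}\ \min_{y\in H}\,(a,y)_r .$$
This is a median of $n$ numbers, so after the search from $r$ it costs one more search.
In a tree, $h(a)$ is how far one can walk from $r$ toward $a$ while a majority of $X$ is still ahead.

Both algorithms in this subsection select a vertex $a\in X$ and a number $t$ with $h(a)-\delta\le t\le h(a)$.
They output a vertex $m$ of $P_{r,a}$ that minimizes $|d(r,m)-t|$.
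With $\pi(y)=(a,y)_r$, the function in Lemma \ref{axis} is
$$F_t(y,z)=(y,z)_r-t+(t-\pi(y))_++(t-\pi(z))_+ .$$
For $y\in X$ we also define
$$\delta_y=\max_{z\in X}\,\min\{(a,z)_r,(y,z)_r\}-(a,y)_r .$$
Taking $z=y$ shows that $\delta_y\ge0$, and (\ref{hyp}) shows that $\delta_y\le\delta$.
Once $a$ is selected, $\delta_y$ costs one search.

\begin{lemma}\label{witness}
If every heavy set contains vertices $y,z$, possibly equal, with $F_t(y,z)\le L$, then $m$ is the center of a $(\frac12,5\delta+L+W)$-core.
\end{lemma}
\begin{proof}
Fix $x\in X$ and let $H=\{y\in X:(x,y)_m>3\delta+L+W/2\}$.
For all $y,z\in H$ we have $(y,z)_m>2\delta+L+W/2$ by (\ref{hyp}), and so $F_t(y,z)>L$ by Lemma \ref{axis}.
Hence $H$ is not heavy.
Now apply Lemmas \ref{near} and \ref{ordered}.
\end{proof}

\begin{lemma}\label{behind}
If a heavy set $H$ contains a vertex $y$ with $\pi(y)<t$ and $\pi(y)<h(a)-\delta_y$, then $F_t(y,z)\le\delta$ for some $z\in H$.
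In particular, this holds if $\pi(y)<h(a)-\delta$.
\end{lemma}
\begin{proof}
Two heavy sets intersect, so some $z\in H$ has $\pi(z)\ge h(a)\ge t$.
Since $\pi(z)>\pi(y)+\delta_y$, the definition of $\delta_y$ gives $(y,z)_r\le\pi(y)+\delta_y$.
Thus $F_t(y,z)=(y,z)_r-\pi(y)\le\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fast}(1)]
The algorithm takes two independent uniform samples from $X$.
\begin{itemize}
\item Sample $k$ vertices, and let $a$ be one that maximizes $h$.
\item Sample $k$ more vertices $y$, and let $s$ be the largest of their values $\delta_y$.
\item Set $t=h(a)-s$.
\end{itemize}
With probability at least $1-2(3/4)^k$, each sample contains one of the top $\lceil n/4\rceil$ vertices for its criterion.
In that event fewer than $n/4$ vertices have $h(y)>h(a)$, and fewer than $n/4$ have $\delta_y>s$.

Let $H$ be heavy.
It contains a vertex $y$ with $h(y)\le h(a)$ and $\delta_y\le s$.
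By the definition of $h(y)$, it also contains a vertex $z$ with $(y,z)_r\le h(a)$.
If $\pi(y)<t$ or $\pi(z)<h(a)-\delta$, then Lemma \ref{behind} provides a pair in $H$ with $F_t\le\delta$.
Otherwise
$$F_t(y,z)\le s+0+(\delta-s)=\delta .$$
So Lemma \ref{witness} applies with $L=\delta$.
\end{proof}

To remove the randomness, we test many candidates for $a$ in a single search.

\begin{proof}[Proof of Theorem \ref{fast}(2)]
For nonempty $S\subseteq X$ let
$$h(S)=\max_{H\text{ heavy}}\ \min_{y\in H}\ \max_{v\in S}\,(v,y)_r .$$
We have $2\max_{v\in S}(v,y)_r=d(r,y)-\min_{v\in S}(d(v,y)-d(r,v))$.
So $h(S)$ is computed by one search from a new source, which is joined to each $v\in S$ by an edge of weight $\max_u d(r,u)-d(r,v)$.

Let $S_0=X$.
For $1\le i\le k$, split $S_{i-1}$ as evenly as possible into $\lceil n^{1/k}\rceil$ parts, and let $S_i$ be a nonempty part that maximizes $h$.
Then $S_k$ consists of one vertex $a$, and we set $t=h(a)$.

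Choose a heavy set $H^*$ that maximizes $\min_{y,z\in H^*}(y,z)_r$, and call this maximum $t^*$.
We claim that $h(S_i)\ge t^*-(i-1)\delta$.
For $i=1$, any part that meets $H^*$ has $h\ge t^*$.
Suppose the claim holds for $i$.
Since heavy sets intersect, there are $v\in S_i$ and $y\in H^*$ with $(v,y)_r\ge t^*-(i-1)\delta$.
By (\ref{hyp}), $(v,z)_r\ge t^*-i\delta$ for every $z\in H^*$.
The part of $S_i$ that contains $v$ then shows that the claim holds for $i+1$.
In particular, $t\ge t^*-(k-1)\delta$.

Let $H$ be heavy, and choose $y,z\in H$ with $(y,z)_r\le t^*$.
If $\pi(y)$ or $\pi(z)$ is less than $t-\delta$, then Lemma \ref{behind} applies.
Otherwise $F_t(y,z)\le(k-1)\delta+2\delta$.
So Lemma \ref{witness} applies with $L=(k+1)\delta$.
\end{proof}

\subsection{Sampling Pairs}

\begin{proof}[Proof of Theorem \ref{fast}(3)]
Let $\epsilon=(1-2\alpha)/4$ and $N=\lceil\epsilon^{-2}\ln(2|V|)\rceil$.
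Sample $N$ independent uniform pairs $(x,y)\in X\times X$, and search from both ends of each.
For every $v\in V$, let $K_v$ be the $\lceil(\alpha+\epsilon)N\rceil$-th smallest of the sampled products $(x,y)_v$.
Output a vertex $m$ that minimizes $K_m$.

Let $p_v$ be the fraction of $X\times X$ with $(x,y)_v\le K$.
By Hoeffding's inequality, the corresponding fraction of the sample is within $\epsilon$ of $p_v$ for every $v$, except with probability at most $2|V|e^{-2\epsilon^2N}\le1/|V|$.
By (\ref{half}), some $v$ has $p_v\ge\frac12=\alpha+2\epsilon$.
Hence $K_m\le K_v\le K$, and so $p_m\ge\alpha$.
Lemmas \ref{near} and \ref{ordered} complete the proof.
\end{proof}

\section{Graphs Without Small Cores}\label{lower sec}

Both constructions use the simplex $\Delta\subset\mathbb R^N$ whose corners are the unit vectors $e_1,\dots,e_N$.
The idea is that every point of $\Delta$ is far from almost all edges of $\Delta$.
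Indeed, a point $m\in\Delta$ has at most $1/\epsilon$ coordinates larger than $\epsilon$, and
\begin{equation}\label{far}
\tfrac12\|m-p\|_1\ge1-2\epsilon\qquad\text{whenever }m_i,m_k\le\epsilon\text{ and }p\in[e_i,e_k].
\end{equation}

\subsection{Thin Triangles}

\begin{proof}[Proof of Theorem \ref{sharp}]
Choose $\epsilon>0$ with $c(\frac12+\epsilon)<1-2\epsilon$, and then choose $N>2/(\epsilon\alpha)$.
Give $\mathbb R^N$ the norm $\|z\|=\frac12\|z\|_1+\epsilon\|z\|_2$.
The diameter of $\Delta$ is at most $1+2\epsilon$.
Because of the Euclidean term, $\|a-p\|+\|p-b\|=\|a-b\|$ holds only when $p$ lies on the segment $[a,b]$.

We first show that triangles in $\Delta$ are $(\frac12+\epsilon)$-thin.
Translate one corner of a triangle to the origin, and call the others $u,v$, where $0<\|u\|\le\|v\|$.
If $0\le2t\le\|u\|+\|v\|-\|u-v\|$, then
$$\left\|\frac{tu}{\|u\|}-\frac{tv}{\|v\|}\right\|\le\frac{t}{\|v\|}\big(\|v\|-\|u\|+\|u-v\|\big)\le\frac{2t(\|v\|-t)}{\|v\|}\le\frac{\|v\|}2\le\frac12+\epsilon .$$

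For $j\ge3$, take a finite subset of $\Delta$ that comes within $j^{-2}$ of every point of $\Delta$.
Add $N$ clusters of equal size, the $i$-th within $j^{-2}$ of $e_i$, so large that they contain all but a $1/j$ fraction of the points.
Let $G_j$ be the unweighted graph on these points in which $u,v$ are adjacent when $\|u-v\|\le1/j$.
Then
$$\|u-v\|\le\frac{d_{G_j}(u,v)}{j}\le\frac{\|u-v\|}{1-2/j}+\frac1j .$$
For the upper bound, cut $[u,v]$ into pieces of length at most $1/j-2/j^2$ and move each cut point to a nearby vertex.

So $d_{G_j}/j$ converges uniformly to the distance given by the norm.
Suppose that, along a subsequence, $p_j$ lies on a shortest path of $G_j$ from $a_j$ to $b_j$ and $(a_j,b_j,p_j)\to(a,b,p)$.
Then $p\in[a,b]$.
Since $\Delta$ is compact, all shortest paths of $G_j$ stay within $o(1)$ of the segments between their ends, and $\limsup\tau(G_j)/j\le\frac12+\epsilon$.

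For large $j$, the ratio $(c\tau(G_j)+C)/j$ is therefore below $1-2\epsilon$ by a fixed margin.
Let $m$ be any vertex.
By (\ref{far}), the ball of radius $c\tau(G_j)+C$ around $m$ intercepts no pair from clusters $i$ and $k$ with $m_i,m_k\le\epsilon$.
So the fraction of pairs that it intercepts is at most $2/(\epsilon N)+o(1)<\alpha$.
\end{proof}

\subsection{The Four-Point Condition}

Section \ref{cores sec} uses only that $X$ is finite, that the weights are bounded, and that any two vertices are joined by a shortest path.
In this generality the coefficients $4$ and $\frac92$ cannot be lowered below $2+\sqrt2\approx3.41$.
The method of adding midpoints in the next proof is due to Foertsch, Lytchak, and Schroeder \cite{FLS}.

\begin{counterex}\label{ptolemy}
For all $\alpha>0$, $0\le c<2+\sqrt2$, and $C\ge0$, there are a countable weighted graph and a finite set $X$ with no $(\alpha,c\delta+CW)$-core.
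\end{counterex}
\begin{proof}
Choose $\epsilon,W>0$ with $c/(2+\sqrt2)+CW<1-2\epsilon$, and choose $N>2/(\epsilon\alpha)$.
Start with $X=\{x_1,\dots,x_N\}$, with all distances equal to $1$, and set $\phi(x_i)=e_i$.
To add a midpoint $p$ of two distinct points $u,v$, set
$$d(p,z)=\tfrac12\big(d(u,z)+d(v,z)\big)\ \text{ for every existing point }z,\qquad\phi(p)=\tfrac12\big(\phi(u)+\phi(v)\big).$$
This preserves the triangle inequality, the bounds $\frac12\|\phi(x)-\phi(y)\|_1\le d(x,y)\le1$, and Ptolemy's inequality
$$d(x,z)\,d(y,r)\le d(x,y)\,d(z,r)+d(y,z)\,d(x,r).$$
Indeed, an instance in which $p$ appears once follows by averaging the instances for $u$ and $v$, and the other new instances are trivial.
Continue for countably many steps, so that every pair receives a midpoint.
Join two points by an edge of weight $d$ whenever $d\le W$.
Repeated bisection shows that shortest paths exist and that the graph distance is $d$.

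The shortest path from $x_i$ to $x_k$ obtained by bisection is mapped by $\phi$ into $[e_i,e_k]$.
By (\ref{far}), a ball of radius less than $1-2\epsilon$ intercepts at most a $2/(\epsilon N)<\alpha$ fraction of the pairs of $X$.

It remains to show that $\delta\le1/(2+\sqrt2)$, or equivalently $2\delta\le2-\sqrt2$.
Given four points, let $s\le t$ be the two distances $d(x,z)$ and $d(y,r)$.
Let $M$ be the larger of $d(x,y)+d(z,r)$ and $d(y,z)+d(x,r)$.
The triangle inequality gives $M\ge t$, and Ptolemy's inequality gives $st\le M^2/2$.
If $s\le\frac12$, then $s+t-M\le\frac12<2-\sqrt2$.
Otherwise $s+t-M\le s+t-\sqrt{2st}\le2-\sqrt2$, because the middle expression is nondecreasing in each variable on $[\frac12,1]^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCCV} L. B\'en\'eteau, J. Chalopin, V. Chepoi, and Y. Vax\`es, ABC(T)-graphs: an axiomatic characterization of the median procedure in graphs with connected and $G^2$-connected medians, arXiv:2206.03587.

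\bibitem{CV} D. Chakraborty and Y. Vax\`es, Additive approximation algorithm for geodesic centers in $\delta$-hyperbolic graphs, arXiv:2404.03812.

\bibitem{CDEHV} V. Chepoi, F. F. Dragan, B. Estellon, M. Habib, and Y. Vax\`es, Diameters, centers, and approximating trees of $\delta$-hyperbolic geodesic spaces and graphs, \emph{Proc. SoCG} (2008), 59--68.

\bibitem{CDV} V. Chepoi, F. F. Dragan, and Y. Vax\`es, Core congestion is inherent in hyperbolic networks, \emph{Proc. SODA} (2017), 2264--2279; arXiv:1605.03059.

\bibitem{EW} D. Eppstein and J. Wang, Fast approximation of centrality, \emph{J. Graph Algorithms Appl.} 8 (2004), 39--45.

\bibitem{FLS} T. Foertsch, A. Lytchak, and V. Schroeder, Nonpositive curvature and the Ptolemy inequality, \emph{Int. Math. Res. Not.} (2007), rnm100.

\bibitem{GZ} O. Gerstel and S. Zaks, A new characterization of tree medians with applications to distributed sorting, \emph{Networks} 24 (1994), 23--29.

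\bibitem{JLBB} E. Jonckheere, M. Lou, F. Bonahon, and Y. Baryshnikov, Euclidean versus hyperbolic congestion in idealized versus experimental networks, \emph{Internet Math.} 7 (2011), 1--27.

\bibitem{NS} O. Narayan and I. Saniee, Large-scale curvature of networks, \emph{Phys. Rev. E} 84 (2011), 066108.

\bibitem{Y} M. P. Yancey, Negatively curved graphs, arXiv:1512.01281.

\end{thebibliography}

\end{document}
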